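\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CE}{\mathcal C}
\newcommand{\Loss}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Neural Collapse with More Classes than Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the unconstrained features model for $K$ balanced classes in
$\R^d$, with cross-entropy loss, weight decay $\lambda$ and unpenalized biases.
Its minimizers are known to be self-dual regular simplices when $K\le d+1$. We
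prove that, for all $K$ and $d$, every critical point is self-dual: all features
of a class coincide with its classifier vector. Training thereby reduces to
minimizing a Sinkhorn energy of the class means. For fixed $d$ and
$\lambda\in(0,1)$, the optimal loss is
\[
\log K+\frac d2\log\bigl(\lambda(2-\lambda)\bigr)+O(K^{-1}),
\]
and the optimal class means become Gaussian as $K\to\infty$. In dimensions $8$
and $24$ we also find the limiting loss and density in the regime
$\lambda\asymp K^{-2/d}$, where the loss stays bounded.

For normalized features, with or without biases, we prove that all sharp
spherical configurations and the $600$-cell are global minimizers at every
temperature. The case of the cross-polytope settles a conjecture of Cho et al.\
on the contrastive loss.
\end{abstract}

\section{Introduction}

Give a softmax classifier one input from each of $K$ classes, and record its
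predictions in a $K\times K$ matrix $P$. The rows of $P$ sum to one. The
cross-entropy is stationary with respect to the biases exactly when
\[
\sum_{j=1}^K P_{jk}=1\qquad\text{for every }k,
\]
so a trained classifier defines a Markov chain on the classes with uniform
invariant law. We show that, when features and weights are trained as well, this
chain must be reversible and the weights must equal the features.

The latter property is one part of \emph{neural collapse}, observed by Papyan,
Han and Donoho \cite{PHD20}. Late in training, the last-layer features of each
class concentrate at their mean, the means form a regular simplex, the
classifier vectors align with the means (\emph{self-duality}), and the network
predicts the nearest mean. A simplex needs $K\le d+1$. Language models,
retrieval systems and face recognition operate with $K$ much larger than $d$,
and the problem is to decide what becomes of neural collapse there.

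\paragraph{Problem setting}
Let $K\ge2$ and $d,n\ge1$. In the unconstrained features model
\cite{MPP22,FHLS21,ZDZ21}, the features $H=(h_{k,i})_{k\le K,\,i\le n}$ in $\R^d$
are optimized together with classifier vectors $W=(w_k)_{k\le K}$ in $\R^d$ and
biases $b\in\R^K$. The cross-entropy is
\[
\CE(W,H,b)=\frac1{Kn}\sum_{k,i}\ell_k(h_{k,i}),\qquad
\ell_k(h)=\log\sum_{j=1}^K e^{\ip{w_j-w_k}{h}+b_j-b_k}.
\]
In the \emph{weight decay model} one minimizes
\begin{equation}\label{eq:loss}
\Loss_\lambda(W,H,b)=\CE(W,H,b)+\frac{\lambda}{2K}\sum_k|w_k|^2
+\frac{\lambda}{2Kn}\sum_{k,i}|h_{k,i}|^2,\qquad\lambda>0.
\end{equation}
The customary penalty $\frac{\lambda_W}2\|W\|_F^2+\frac{\lambda_H}2\|H\|_F^2$
takes this form, with $\lambda=K\sqrt{n\lambda_W\lambda_H}$, after a substitution
$(W,H)\mapsto(cW,H/c)$. In the \emph{normalized model} one minimizes $\CE$ under
the constraint $|w_k|^2=|h_{k,i}|^2=\beta$. This is the same as using unit
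vectors and temperature $1/\beta$.

\paragraph{Main results}
Theorem~\ref{thm:dual} states that every critical point of \eqref{eq:loss}
satisfies
\[
h_{k,i}=w_k\qquad\text{for all }k,i,
\]
with no restriction on $K$, $d$, $n$ or $\lambda$. It also identifies the biases
and the energy that governs the class means.

The other results solve this reduced problem in three settings.
Theorem~\ref{thm:gauss} gives the optimal loss up to an explicit error for all
$K$ and $d$. It also shows that, in fixed dimension, the class means become
Gaussian when $K\lambda^{d/2}\to\infty$. Theorem~\ref{thm:lattice} treats the
borderline scaling $\lambda\asymp K^{-2/d}$ for $d=8,24$.
Theorem~\ref{thm:sphere} finds all minimizers of the normalized model whenever
the sphere carries a sharp configuration of $K$ points.

\paragraph{Related work}
For $K\le d+1$, the global minimizers were determined in
\cite{LS22,FHLS21,ZDZ21}. The proofs use inequalities that are sharp only for
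equiangular configurations. In that range one can also rewrite the weight decay
model as a convex problem for the matrix of logits. For larger $K$, this matrix
is subject to a rank constraint.

Liu, Yu, Weller and Sch\"olkopf \cite{LYWS23} formulated the \emph{generalized
neural collapse hypothesis}: for arbitrary $K$ and $d$, neural collapse persists,
with the simplex replaced by a uniformly spread configuration on a sphere.
Rigorous work has concentrated on special regimes. Lu and Steinerberger
\cite{LS22} let $K\to\infty$ on the sphere after imposing $W=H$. Gao et al.\
\cite{Gao23} analyze a gradient flow for a particular choice of weight decay.
Jiang et al.\ \cite{JZW24} study the normalized model without biases in the
zero-temperature limit, and prove self-duality there when $d=2$ or $K\le d+1$.
Alcala et al.\ \cite{AAK26} extend this to $K\le2d$. They leave open the
description of minimizers at positive temperature, and ask whether the theory of
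universal optimality has a counterpart in this setting.

For the model \eqref{eq:loss}, our results decide each part of the hypothesis.
Collapse and self-duality always hold. The nearest-mean rule holds up to an
explicit correction. The spherical geometry fails when there are many classes.

\subsection{Structure of the paper}
The theorems are stated and discussed in Section~\ref{sec:main}. Self-duality is
proved in Section~\ref{sec:dual}, which also shows that it can fail without
biases. Section~\ref{sec:gauss} proves the Gaussian law, and
Section~\ref{sec:lp} contains the two arguments based on linear programming
bounds. We write $q_+=\max\{q,0\}$.

\section{Main results}\label{sec:main}

\subsection{Setup}

\paragraph{The Sinkhorn energy}
For a configuration $X=(x_1,\dots,x_K)$ in $\R^d$, with repetitions allowed, set
$G_{jk}=e^{-|x_j-x_k|^2/2}$ and
\begin{equation}\label{eq:Phi}
J(X,a)=\frac1K\Bigl(a^\top Ga-\sum_k(1+2\log a_k)\Bigr),\qquad
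\Phi(X)=\min_{a\in(0,\infty)^K}J(X,a).
\end{equation}
Since $a^\top Ga\ge\sum_ka_k^2$, the function $J(X,\cdot)$ is nonnegative and has
compact sublevel sets. Its Hessian is positive definite because $G$ is positive
semidefinite. Hence the minimizer $a(X)$ is unique, depends smoothly on $X$, and
is characterized by
\begin{equation}\label{eq:sinkhorn}
\sum_ka_jG_{jk}a_k=1\qquad\text{for every }j.
\end{equation}
Thus $a(X)$ is the symmetric Sinkhorn scaling of $G$ \cite{Sin64,MO68}. The
quantity $\log K-\Phi(X)$ is the entropic cost of transporting the empirical
measure of $X$ to itself, and \eqref{eq:Phi} is the variational formula for this
cost used by Feydy et al.\ \cite{FSV19}.

\paragraph{Lifts}
A \emph{lift} of $X$ is a triple $(W,H,b)$ of the form
\begin{equation}\label{eq:lift}
w_k=h_{k,i}=x_k,\qquad b_k=\log a_k(X)-\tfrac12|x_k|^2+c,\qquad c\in\R.
\end{equation}
At a lift, the probability assigned to class $k$ at the input $x_j$ is
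proportional to $G_{jk}a_k$, so it equals $a_jG_{jk}a_k$ by \eqref{eq:sinkhorn}.
In particular $\ell_k(x_k)=-2\log a_k$. As $a^\top Ga=K$, a lift satisfies
\begin{equation}\label{eq:F}
\CE=\Phi(X),\qquad
\Loss_\lambda=F_\lambda(X):=\Phi(X)+\frac\lambda K\sum_k|x_k|^2.
\end{equation}

\subsection{Self-duality at every critical point}

\begin{theorem}\label{thm:dual}
Let $K\ge2$, $d,n\ge1$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] The critical points of $\Loss_\lambda$ are exactly the lifts of the
critical points of $F_\lambda$.
\item[(ii)] Global minimizers of $\Loss_\lambda$ exist, and they are exactly the
lifts of the global minimizers of $F_\lambda$.
\item[(iii)] From every initial condition, the gradient flow of $\Loss_\lambda$,
with any constant positive learning rates for $W$, $H$ and $b$, converges to a
lift of a critical point of $F_\lambda$.
\end{enumerate}
\end{theorem}

The proof differentiates the loss in the direction that pulls features and
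classifiers apart. When the biases are stationary, this derivative is a sum of
three nonnegative terms. One comes from weight decay, one is the Dirichlet form
of the chain $P$, and one is its entropy production in the sense of
\cite{Sch76}. No information on the positions of the class means is needed.

\begin{remark}
By \eqref{eq:lift}, at a critical point the class predicted for an input $h$
minimizes $|h-x_k|^2+\ell_k(x_k)$. This is the nearest-mean rule, corrected by
the training loss of each class.
\end{remark}

\paragraph{Discussion}
The biases can be taken to be zero for a simplex, and they are omitted in
\cite{LS22,JZW24,AAK26}. For $K>d+1$ they matter:
Proposition~\ref{prop:nobias} shows that, with $b=0$, even global minimizers of
\eqref{eq:loss} need not be self-dual. We make no claim about penalized biases
or imbalanced classes.

\subsection{The optimal loss and the Gaussian law}

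For $0<t<1$, define
\[
\sigma_t^2=\frac{1-t}{t(2-t)},\qquad
R(t)=t\sigma_t^2-\frac12\log\bigl(t(2-t)\bigr).
\]
The function $R$ decreases continuously from $+\infty$ to $0$. We also write
\[
\Delta=\min\Loss_\lambda-\log K-\frac d2\log\bigl(\lambda(2-\lambda)\bigr).
\]

\begin{theorem}\label{thm:gauss}
Let $0<\lambda<1$, and let $x_1,\dots,x_K$ be the class means of a global
minimizer of $\Loss_\lambda$.
\begin{enumerate}
\item[(i)] Let $t$ be the smallest number in $[\lambda,1)$ with
$dR(t)\le\log K$, and set $m=\log K-dR(t)+\lambda d\sigma_t^2$. Then
\[
m\le\min\Loss_\lambda\le m+1+\tfrac12\sqrt{\log K}.
\]
\item[(ii)] We have $0\le\Delta\le(K\lambda^d)^{-1}$. If $\Delta\le1$, then
\begin{equation}\label{eq:cf}
\Bigl|\frac1K\sum_ke^{\mathrm i\ip{\xi}{x_k}}-e^{-\sigma_\lambda^2|\xi|^2/2}\Bigr|
\le3\sqrt\Delta\,e^{|\xi|^2/2}\qquad\text{for all }\xi\in\R^d.
\end{equation}
\item[(iii)] Fix $d$ and let $K\to\infty$. If $\lambda=\lambda_K$ stays bounded
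away from $1$ and $K\lambda^{d/2}\to\infty$, then $\Delta\to0$ and
$\frac1K\sum_k\delta_{x_k/\sigma_\lambda}$ converges weakly to
$\mathcal N(0,I_d)$.
\end{enumerate}
\end{theorem}

In particular, for fixed $d$ and $\lambda$ and all large $K$, the optimal class
means do not lie on a sphere. Unequal lengths under weight decay were observed
experimentally in \cite{JZW24}.

\begin{remark}
The inequality $\log y\le y-1$ gives $R(t)\le\sigma_t^2$, and hence
$m\ge\lambda\log K$. For fixed $\lambda$, part (i) therefore determines the
optimal loss up to a factor $1+O((\log K)^{-1/2})$, uniformly in $d$.
\end{remark}

\paragraph{Discussion}
The lower bounds come from an exact formula for the excess loss as a modulated
energy, in the spirit of \cite{Ser20}. It measures, in a kernel norm, the
difference between a \emph{reweighted} empirical measure and a reference
measure. Positivity of a kernel form on such a difference is also used to
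control a logarithmic interaction in \cite[Section~4]{ABPR26}. Our reference
measure comes from entropic transport between Gaussians, which is explicit
\cite{JMPC20}. The upper bounds use random configurations; compare \cite{CdCI18}
for the Gaussian pair energy in high dimension.

\subsection{Bounded loss in dimensions 8 and 24}

In Theorem~\ref{thm:gauss}(iii) the optimal loss diverges. It stays bounded at
the scale $\lambda\asymp K^{-2/d}$, where the local arrangement of the class
means affects the leading term. Let $d\in\{8,24\}$, and let $\Lambda$ be the
$E_8$ or Leech lattice, with covolume one. For $s>0$, set
\[
\Theta(s)=\sum_{z\in s^{-1/d}\Lambda}e^{-|z|^2/2},\qquad
f(s)=s\log\Theta(s),\qquad f(0)=0.
\]
We show in Section~\ref{sec:lattice} that $f'$ is an increasing homeomorphism of
$[0,\infty)$.

\begin{theorem}\label{thm:lattice}
Let $d\in\{8,24\}$, $\kappa>0$ and $\lambda=\kappa K^{-2/d}$. Define
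\[
\rho_\kappa(y)=(f')^{-1}\bigl((\zeta-\kappa|y|^2)_+\bigr),
\]
where $\zeta>0$ is determined by $\int\rho_\kappa=1$. Then
\[
\lim_{K\to\infty}\min\Loss_\lambda
=E_\kappa:=\int_{\R^d}\bigl(f(\rho_\kappa)+\kappa|y|^2\rho_\kappa\bigr)\,dy.
\]
For the class means of any global minimizers, the measures
$\frac1K\sum_k\delta_{K^{-1/d}x_k}$ converge weakly to $\rho_\kappa(y)\,dy$.
\end{theorem}

By convexity, $\rho_\kappa$ minimizes the integral above among probability
densities. Comparison with uniform densities on large balls gives $E_\kappa\to0$
as $\kappa\to0$. Thus the class means fill a solid ball even when the training
loss is arbitrarily small.

\paragraph{Discussion}
The dimension enters through the auxiliary functions of Cohn, Kumar, Miller,
Radchenko and Viazovska \cite{CKMRV22}. We combine them with the subdivision into
cubes that is usual for short-range energies in an external field; see, for
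example, \cite{HSV17}. The theorem identifies the loss and the macroscopic
density. It does not assert that minimizers are locally lattices.

\subsection{Universal optimality for normalized features}

We consider three problems under the constraint $|w_k|^2=|h_{k,i}|^2=\beta$:
\[
\text{(A)}\ \min\CE(W,H,b),\qquad
\text{(B)}\ \min\CE(W,H,0),\qquad
\text{(C)}\ \min\tfrac12\bigl(\CE(W,H,0)+\CE(H,W,0)\bigr).
\]
The biases are free in (A). Problem (B) is that of \cite{LS22,JZW24,AAK26}. In
(C) we take $n=1$, which gives the two-sided contrastive (InfoNCE) loss.

A finite subset of $\mathbb S^{d-1}$ is \emph{sharp} if, for some $r$, it is a
spherical $(2r-1)$-design and exactly $r$ inner products occur between its
distinct points \cite{CK07}. For unit vectors $Z=(z_1,\dots,z_K)$, put
$S_\beta(Z)=\frac1K\sum_{j,k}e^{\beta(\ip{z_j}{z_k}-1)}$.

\begin{theorem}\label{thm:sphere}
Let $d,K\ge2$ and $\beta>0$.
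\begin{enumerate}
\item[(i)] The minimizers of \textup{(A)} are exactly the lifts of the minimizers
of $\Phi$ on $(\sqrt\beta\,\mathbb S^{d-1})^K$.
\item[(ii)] Suppose that $Z\subset\mathbb S^{d-1}$ has $K$ points and is either
sharp or the vertex set of the regular $600$-cell. Then each of \textup{(A)},
\textup{(B)}, \textup{(C)} has minimum $\log S_\beta(Z)$. The minimizers are
exactly the points
\[
w_k=h_{k,i}=\sqrt\beta\,z_k',
\]
with constant biases in \textup{(A)}, where the unit vectors $Z'$ have the same
multiset of pairwise inner products as $Z$.
\end{enumerate}
\end{theorem}

Part (ii) covers regular polygons, simplices, cross-polytopes, the icosahedron,
the $600$-cell, the $240$ roots of $E_8$ and the $196560$ minimal vectors of the
Leech lattice. In these examples $Z'$ is congruent to $Z$, by the uniqueness
statement in \cite[Theorem~1.2]{CK07}.

\paragraph{Discussion}
Cho et al.\ \cite[Section~4.1]{CSL23} conjectured that, for $K=2d$ and $\beta=1$,
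the minimizers of (C) satisfy $W=H$ and are antipodal. They derived the
cross-polytope under these two assumptions. Theorem~\ref{thm:sphere} proves the
conjecture at every temperature. It also provides a positive-temperature theory
of universal optimality for the loss studied in \cite{AAK26}, whose
positive-temperature theorem optimizes only over self-dual zero-temperature
optima. Problems (B) and (C) remain open for general $(d,K)$.

\section{Proof of self-duality}\label{sec:dual}

If $h_{k,i}=h_k$ does not depend on $i$, then $\CE$ and $\Loss_\lambda$ agree with
their versions for $n=1$. For $n=1$, write
\[
P_{jk}=\frac{e^{\ip{h_j}{w_k}+b_k}}{D_j},\qquad
D_j=\sum_ke^{\ip{h_j}{w_k}+b_k}.
\]
Direct differentiation gives
\begin{equation}\label{eq:grad}
K\nabla_{h_j}\CE=\sum_kP_{jk}w_k-w_j,\quad
K\nabla_{w_k}\CE=\sum_jP_{jk}h_j-h_k,\quad
K\partial_{b_k}\CE=\sum_jP_{jk}-1.
\end{equation}
Both self-duality statements follow from the next proposition, proved in
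Section~\ref{sec:identity}.

\begin{proposition}[Symmetry identity]\label{prop:identity}
Let $n=1$, assume $\nabla_b\CE=0$, and set $v_k=h_k-w_k$. Then
\begin{equation}\label{eq:identity}
K\sum_k\ip{v_k}{\nabla_{h_k}\CE-\nabla_{w_k}\CE}
=\frac12\sum_{j,k}P_{jk}|v_j-v_k|^2
+\frac12\sum_{j,k}(P_{jk}-P_{kj})\log\frac{P_{jk}}{P_{kj}}\ge0.
\end{equation}
If in addition $v=0$, then $(W,H,b)$ is a lift.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(i) At a critical point, each $h_{k,i}$ is a critical point of the strictly
convex function $\ell_k(h)+\frac\lambda2|h|^2$. Hence $h_{k,i}=h_k$, and we obtain
a critical point of the model with $n=1$. There $\nabla_b\CE=0$,
$K\nabla_{h_k}\CE=-\lambda h_k$ and $K\nabla_{w_k}\CE=-\lambda w_k$. The left-hand
side of \eqref{eq:identity} is therefore $-\lambda\sum_k|v_k|^2$. It follows that
$v=0$, so the critical point is a lift.

At a lift of any $X$, the matrix $P_{jk}=a_jG_{jk}a_k$ is symmetric, so
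$\nabla_b\Loss_\lambda=0$. Since $a(X)$ minimizes $J(X,\cdot)$, we may
differentiate $\Phi$ with $a$ held fixed. Together with \eqref{eq:grad}, this gives
\[
K\nabla_{w_k}\Loss_\lambda=Kn\nabla_{h_{k,i}}\Loss_\lambda
=\sum_jP_{kj}x_j-(1-\lambda)x_k=\frac K2\nabla_{x_k}F_\lambda.
\]
Thus the lift is critical if and only if $X$ is.

(ii) Adding a constant to all biases does not change the loss. On a sublevel set
of $\Loss_\lambda$, the vectors $w_k,h_{k,i}$ and the numbers $\ell_k(h_{k,i})\ge0$
are bounded. The inequality
\begin{equation}\label{eq:coercive}
\ell_k(h)\ge\ip{w_j-w_k}{h}+b_j-b_k
\end{equation}
then bounds all differences $b_j-b_k$. So sublevel sets are compact once
$\sum_kb_k$ is fixed, and a minimizer exists. It is a lift by (i), and
\eqref{eq:F} yields the claim.

(iii) The flow conserves $\sum_kb_k$ and decreases $\Loss_\lambda$, so it stays
in a compact set. After a linear change of variables it is the Euclidean
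gradient flow of a real-analytic function. Bounded trajectories of such flows
converge to a critical point \cite{Loj84}, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}(i)]
A minimizer of (A) exists by \eqref{eq:coercive}, and it satisfies
$\nabla_b\CE=0$. Optimizing \eqref{eq:Phi} over constant vectors $a$ gives
\begin{equation}\label{eq:constant}
\Phi(X)\le\log\Bigl(\frac1K\sum_{j,k}G_{jk}\Bigr),
\end{equation}
so the minimum of (A) is less than $\log K$. If all $w_k$ were equal, Jensen's
inequality would give $\CE\ge\log K$. Hence they are not all equal.

\emph{Features.} We have $\ip{w_j-w_k}{w_k}\le0$ for all $j$, with strict
inequality for some $j$. Thus $\ip{\nabla\ell_k}{w_k}<0$ everywhere. The
minimizers of $\ell_k$ on the ball $\{|h|^2\le\beta\}$ therefore form a convex
subset of its boundary, which must be a single point $h_k$. Hence $h_{k,i}=h_k$,
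and we may take $n=1$. Optimality on the ball gives
\[
K\nabla_{h_k}\CE=-\tau_kh_k\qquad\text{with }\tau_k>0.
\]

\emph{Classifiers.} Changing $(w_k,b_k)$ by $s(h_k,-\beta)$, with $s\ge0$, changes
the $k$th logit at $h_j$ by $s(\ip{h_k}{h_j}-\beta)$. This is zero for $j=k$ and
nonpositive otherwise, so $\CE$ does not increase. Any choice of $w_k$ in the
ball can be moved to the sphere in this way. Consequently $w_k$ minimizes $\CE$
over the whole ball when the other variables are fixed, and
$\ip{\nabla_{w_k}\CE}{h_k-w_k}\ge0$.

Since $|h_k|=|w_k|$, we have $\ip{v_k}{h_k}=\frac12|v_k|^2$. The left-hand side of
\eqref{eq:identity} is thus at most $-\frac12\sum_k\tau_k|v_k|^2$. Hence $v=0$ and
the minimizer is a lift. The claim follows from \eqref{eq:F}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:identity}}\label{sec:identity}

By \eqref{eq:grad}, $P$ is doubly stochastic, and the left-hand side of
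\eqref{eq:identity} equals
\[
\sum_k|v_k|^2+\sum_{j,k}P_{jk}\bigl(\ip{v_j}{w_k}-\ip{v_k}{h_j}\bigr).
\]
Expanding $v=h-w$ shows that
\[
\ip{v_j}{w_k}-\ip{v_k}{h_j}=-\ip{v_j}{v_k}+\ip{h_j}{w_k}-\ip{h_k}{w_j}.
\]
Double stochasticity gives
\[
\sum_k|v_k|^2-\sum_{j,k}P_{jk}\ip{v_j}{v_k}=\frac12\sum_{j,k}P_{jk}|v_j-v_k|^2.
\]
For the remaining terms, put $c_k=b_k+\log D_k$. By the definition of $P$,
\[
\ip{h_j}{w_k}-\ip{h_k}{w_j}=\log\frac{P_{jk}}{P_{kj}}+c_j-c_k.
\]
Double stochasticity also gives $\sum_{j,k}P_{jk}(c_j-c_k)=0$. Symmetrizing
$\sum_{j,k}P_{jk}\log(P_{jk}/P_{kj})$ in $j$ and $k$ proves \eqref{eq:identity}.
Every summand on its right-hand side is nonnegative.

Now suppose that $H=W=X$. The left-hand side of \eqref{eq:identity} vanishes, so
$P$ is symmetric. Moreover,
\[
\frac{P_{jk}P_{kj}}{P_{jj}P_{kk}}=e^{-|x_j-x_k|^2}=G_{jk}^2.
\]
Thus $P_{jk}=a_jG_{jk}a_k$ with $a_k=\sqrt{P_{kk}}$, and $a=a(X)$ by
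\eqref{eq:sinkhorn}. So $P$ is also the prediction matrix of a lift of $X$. Given
$X$, one row of $P$ determines $b$ up to an additive constant, and
\eqref{eq:lift} follows.\qed

\subsection{Necessity of the biases}

\begin{proposition}\label{prop:nobias}
Let $d=n=1$ and $K=3$. For all small $\lambda>0$, no global minimizer of
$\Loss_\lambda(W,H,0)$ satisfies $H=cW$ with $c>0$.
\end{proposition}

\begin{proof}
For $W=(0,1,s^2)$ and $H=(-s,-1/s,1)$, the diagonal of $P$ tends to
$(1,\frac12,1)$ as $s\to\infty$. Hence
$\limsup_{\lambda\to0}\min\Loss_\lambda(W,H,0)\le\frac13\log2$.

A common translation of the $w_k$ leaves $\CE$ unchanged, so a minimizer has
$\sum_kw_k=0$. If $H=cW$, its cross-entropy is $\CE(X,X,0)$ with $X=\sqrt c\,W$.
Up to sign and order, $X=(-q,-p,p+q)$ with $0\le p\le q$. Setting $y=p(q-p)$, we
have
\[
P_{11}^{-1}\ge1+e^{-q(q-p)},\qquad P_{22}^{-1}=1+e^y+e^{-p(2p+q)}.
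\]
If $q\le2p$, then $(P_{11}P_{22})^{-1}\ge(1+e^{-2y})(1+e^y)\ge3$. If $q\ge2p$,
then $2p+q\le4(q-p)$, and
\[
P_{22}^{-1}\ge1+e^y+e^{-4y}\ge1+5\cdot4^{-4/5}>\tfrac52.
\]
In both cases $\CE\ge\frac13\log\frac52$, which is impossible for small $\lambda$.
\end{proof}

\section{Proof of the Gaussian law}\label{sec:gauss}

Let $p_t$ be the density of $\mathcal N(0,tI_d)$. For a finite signed measure
$\eta$, write $\hat\eta(\omega)=\int e^{\mathrm i\ip\omega x}d\eta(x)$ and
\[
\|\eta\|^2:=\iint e^{-|x-y|^2/2}\,d\eta(x)\,d\eta(y)
=\int|\hat\eta(\omega)|^2p_1(\omega)\,d\omega.
\]
For $0<t<1$, define
\[
\nu_t=\Bigl(\frac{2-t}t\Bigr)^{d/4}\mathcal N\Bigl(0,\frac{1-t}tI_d\Bigr),\qquad
u_t(x)=\bigl(t(2-t)\bigr)^{d/4}e^{-t|x|^2/2}.
\]
Gaussian integration gives
\begin{equation}\label{eq:reference}
\int e^{-|x-y|^2/2}\,d\nu_t(y)=u_t(x),\qquad
u_t\nu_t=\gamma_t:=\mathcal N(0,\sigma_t^2I_d),\qquad\|\nu_t\|=1.
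\end{equation}
Theorem~\ref{thm:gauss} follows by matching the two propositions below, which
are proved afterwards.

\begin{proposition}[Lower bound and stability]\label{prop:lower}
For every configuration $X$ and every $t\in(0,1)$,
\[
\mathcal E:=F_t(X)-\log K-\frac d2\log\bigl(t(2-t)\bigr)\ge0.
\]
If $\mathcal E\le1$, then $\mu=\frac1K\sum_k\delta_{x_k}$ satisfies
$|\hat\mu(\xi)-\hat\gamma_t(\xi)|\le3\sqrt{\mathcal E}\,e^{|\xi|^2/2}$ for all $\xi$.
\end{proposition}

\begin{proposition}[Random configurations]\label{prop:random}
Let $x_1,\dots,x_K$ be independent with law $\gamma_t$, and let $Y=Ku_t(x_1)^2$.
Then
\[
\E\,\Phi(X)\le\E\,\psi(Y),\qquad
\psi(y):=\begin{cases}1,&y\le1,\\ \log y+1/y,&y\ge1.\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By Theorem~\ref{thm:dual}, it suffices to study $F_\lambda$. In the setting of
Proposition~\ref{prop:random}, the variable $\chi=|x_1|^2/\sigma_t^2$ is
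chi-squared with $d$ degrees of freedom, and
\begin{equation}\label{eq:logY}
\log Y=\log K+\frac d2\log\bigl(t(2-t)\bigr)-t\sigma_t^2\chi
=\log K-dR(t)+t\sigma_t^2(d-\chi).
\end{equation}
Note also that $t\sigma_t^2\le\min\{\frac12,R(t)\}$.

(i) Since $\Phi\ge0$ and $\lambda\le t$, Proposition~\ref{prop:lower} gives
\[
F_\lambda\ge\frac\lambda tF_t\ge\frac\lambda t\bigl(\log K-dR(t)\bigr)
+\lambda d\sigma_t^2=m.
\]
The last equality holds because either $t=\lambda$ or $\log K=dR(t)$.

For the upper bound, we use $\psi(y)\le1+(\log y)_+$ and
$\E(d-\chi)_+=\frac12\E|d-\chi|\le\sqrt{d/2}$. Proposition~\ref{prop:random} and
\eqref{eq:logY} yield
\[
\E F_\lambda(X)\le m+1+t\sigma_t^2\sqrt{d/2}.
\]
The claim follows from $(t\sigma_t^2)^2\le\frac12R(t)\le(\log K)/(2d)$.

(ii) Proposition~\ref{prop:lower} with $t=\lambda$ gives $\Delta\ge0$ and
\eqref{eq:cf}. Define $\phi(s)=s$ for $s\le1$ and $\phi(s)=1+\log s$ for $s\ge1$,
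so that $\psi(y)-\log y=\phi(1/y)$. Proposition~\ref{prop:random} and
\eqref{eq:logY}, again with $t=\lambda$, give
\begin{equation}\label{eq:Delta}
\Delta\le\E\,\phi(1/Y).
\end{equation}
Since $\phi(s)\le s$ and $1-2\lambda\sigma_\lambda^2=\lambda/(2-\lambda)$, we obtain
\[
\Delta\le\frac{\E\,e^{\lambda\sigma_\lambda^2\chi}}{K(\lambda(2-\lambda))^{d/2}}
=\frac1{K\lambda^d}.
\]

(iii) We have $1/Y\le e^{\chi/2}/(K\lambda^{d/2})$. So $\phi(1/Y)\to0$ for each
value of $\chi$, and $\phi(1/Y)\le1+\chi/2$ for large $K$. Dominated convergence
in \eqref{eq:Delta} gives $\Delta\to0$. Since $\sigma_\lambda$ is bounded below,
\eqref{eq:cf} at the frequency $\xi/\sigma_\lambda$ and L\'evy's continuity theorem
give the weak convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $a=a(X)$, and set
\[
\eta=\frac1{\sqrt K}\sum_ka_k\delta_{x_k},\qquad s_k=\sqrt K\,a_ku_t(x_k).
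\]
By \eqref{eq:reference} and the formula for $u_t$,
\begin{align*}
\|\eta-\nu_t\|^2&=\frac1Ka^\top Ga-\frac2K\sum_ks_k+1,\\
2\log s_k&=\log K+2\log a_k+\frac d2\log\bigl(t(2-t)\bigr)-t|x_k|^2.
\end{align*}
Substituting into \eqref{eq:Phi} and \eqref{eq:F}, we find
\begin{equation}\label{eq:modulated}
\mathcal E=\|\eta-\nu_t\|^2+\frac2K\sum_k(s_k-1-\log s_k).
\end{equation}
Both terms are nonnegative. For the stability statement, decompose
\[
\mu-\gamma_t=\frac1K\sum_k(1-s_k)\delta_{x_k}+u_t(\eta-\nu_t).
\]
We have $(\sqrt s-1)^2\le s-1-\log s$ and $|s-1|\le2|\sqrt s-1|+(\sqrt s-1)^2$.
By \eqref{eq:modulated} and the Cauchy--Schwarz inequality, for $\mathcal E\le1$,
\[
\frac1K\sum_k|1-s_k|\le\sqrt{2\mathcal E}+\frac{\mathcal E}2\le2\sqrt{\mathcal E}.
\]
For the second part of the decomposition, write
\[
u_t(x)e^{\mathrm i\ip\xi x}
=\bigl(t(2-t)\bigr)^{d/4}\int e^{\mathrm i\ip\omega x}p_t(\omega-\xi)\,d\omega.
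\]
The Cauchy--Schwarz inequality and a Gaussian integral then give
\begin{align*}
\Bigl|\int e^{\mathrm i\ip\xi x}u_t\,d(\eta-\nu_t)\Bigr|^2
&\le\|\eta-\nu_t\|^2\bigl(t(2-t)\bigr)^{d/2}
\int\frac{p_t(\omega-\xi)^2}{p_1(\omega)}\,d\omega\\
&=\|\eta-\nu_t\|^2e^{|\xi|^2/(2-t)}\le\mathcal E\,e^{|\xi|^2}.
\end{align*}
Adding the two contributions proves the claim.\qed

\subsection{Proof of Proposition~\ref{prop:random}}

Use the weights $a_k=\min\{1,(\sqrt K\,u_t(x_k))^{-1}\}$ in \eqref{eq:Phi}. For
$j\ne k$, independence and \eqref{eq:reference} give
$\E[a_jG_{jk}a_k]\le\|\nu_t\|^2/K=1/K$. Therefore
\[
\E\,\Phi(X)\le\E J(X,a)\le\frac{K-1}K-1+\E[a_1^2-2\log a_1].
\]
Since $a_1^2=\min\{1,1/Y\}$, the last expectation is $\E\,\psi(Y)$.\qed

\section{Linear programming bounds for the Sinkhorn energy}\label{sec:lp}

The energy $\Phi$ is not a sum over pairs, because its weights depend on the
whole configuration. Linear programming bounds still apply, through the
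following observation.

\begin{lemma}\label{lem:weights}
Let $G$ be an $N\times N$ matrix, let $a\in(0,\infty)^N$, and let $A,B\ge0$ be not
both zero. If $a^\top Ga\ge A\sum_ka_k^2+B(\sum_ka_k)^2$, then
\[
a^\top Ga-\sum_k(1+2\log a_k)\ge N\log(A+BN).
\]
Equality requires all $a_k$ to be equal.
\end{lemma}

\begin{proof}
Let $\bar a$ be the geometric mean of the $a_k$, and put $y=(A+BN)\bar a^2$. The
arithmetic--geometric mean inequality gives $a^\top Ga\ge Ny$, strictly unless $a$
is constant. The left-hand side is thus at least
$N(y-1-\log y)+N\log(A+BN)$, and $y-1-\log y\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sphere}(ii)}

We use the following result of Cohn and Kumar
\cite[Theorem~1.2 and its proof]{CK07}. Let $Z$ be as in the theorem, and let
$\varphi$ and all its derivatives be nonnegative on $[-1,1]$. Then there are a
polynomial $g\le\varphi$ on $[-1,1]$ and a number $g_0\ge0$ such that
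$g(\ip xy)-g_0$ is a positive semidefinite kernel on $\mathbb S^{d-1}$ and
\begin{equation}\label{eq:CK}
K^2g_0-Kg(1)=\sum_{j\ne k}\varphi(\ip{z_j}{z_k}).
\end{equation}
For any $K$ unit vectors $Z'$, distinct or not, and any positive weights, these
properties imply
\begin{equation}\label{eq:weightedCK}
\sum_{j,k}a_ja_k\varphi(\ip{z_j'}{z_k'})
\ge\bigl(\varphi(1)-g(1)\bigr)\sum_ka_k^2+g_0\Bigl(\sum_ka_k\Bigr)^2.
\end{equation}

Take $\varphi(s)=e^{\beta(s-1)}$ and $X=\sqrt\beta\,Z'$. The left-hand side of
\eqref{eq:weightedCK} is then $a^\top Ga$. With $A=1-g(1)\ge0$ and $B=g_0$,
equation \eqref{eq:CK} reads $A+BK=S_\beta(Z)$. Lemma~\ref{lem:weights} and
\eqref{eq:constant} give
\[
\log S_\beta(Z)\le\Phi(X)\le\log S_\beta(Z').
\]
Hence the minimum of $\Phi$ on the sphere is $\log S_\beta(Z)$. If $X$ attains it,
then $a(X)$ is constant by the lemma, and so $\Phi(X)=\log S_\beta(Z')$. The
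minimizers are therefore characterized by $S_\beta(Z')=S_\beta(Z)$, and their
lifts have constant biases.

To interpret this equality, expand
$e^{\beta(s-1)}=e^{-2\beta}\sum_{r\ge0}\beta^r(1+s)^r/r!$. Applying \eqref{eq:CK}
and \eqref{eq:weightedCK} to $(1+s)^r$, with unit weights, gives
\[
\sum_{j,k}(1+\ip{z_j'}{z_k'})^r\ge\sum_{j,k}(1+\ip{z_j}{z_k})^r
\qquad\text{for all }r\ge0.
\]
Thus $S_\beta(Z')=S_\beta(Z)$ if and only if all these moments agree, that is, if
and only if the two multisets of inner products coincide.

By part (i), this solves (A). Every minimizer of (A) remains one when its biases
are set to zero, so (B) has the same minimum and the same optimal pairs $(W,H)$.
The objective of (C) is the average of the objectives of (B) at $(W,H)$ and at
$(H,W)$, and these have the same minimizers.\qed

\subsection{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

Universal optimality of $\Lambda$ is proved in \cite{CKMRV22} by constructing a
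sharp auxiliary function for every Gaussian. After rescaling, the result is as
follows. For each $s>0$ there is a real radial Schwartz function $g_s$ on $\R^d$
with
\[
g_s(x)\le e^{-|x|^2/2},\qquad\hat g_s\ge0,\qquad
s\int g_s-g_s(0)=\Theta(s)-1.
\]
Set $A_s=1-g_s(0)\ge0$ and $B_s=\int g_s$. Throughout this subsection we write
$\mu_K=\frac1K\sum_k\delta_{K^{-1/d}x_k}$ and $V_0(y)=\kappa|y|^2$, so that
$F_\lambda(X)=\Phi(X)+\int V_0\,d\mu_K$.

\medskip\noindent\emph{Step 1: Convexity of $f$.}
Poisson summation on $r^{-1/d}\Lambda$ gives
\[
\Theta(r)\ge A_s+\sum_{z\in r^{-1/d}\Lambda}g_s(z)\ge A_s+B_sr
\qquad\text{for all }r>0,
\]
with equality at $r=s$. In particular $B_s=\Theta'(s)>0$. The function
$f_s(r)=r\log(A_s+B_sr)$, with $f_s(0)=0$, is strictly convex, lies below $f$,
and touches $f$ at $s$. Hence $f$ is strictly convex. Since $f'(0+)=0$ and
$f'(s)\ge\log\Theta(s)\to\infty$, the derivative $f'$ is an increasing
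homeomorphism of $[0,\infty)$.

The conjugate $f^*(q)=\sup_{r\ge0}(qr-f(r))$ therefore vanishes for $q\le0$ and is
$C^1$, with derivative $(f')^{-1}(q_+)$. By the definition of $\rho_\kappa$,
\begin{equation}\label{eq:Ekappa}
E_\kappa=\zeta-\int f^*(\zeta-V_0)\,dy.
\end{equation}
Moreover, the convex function $f_s$ has the same tangent at $s$ as $f$, so
\begin{equation}\label{eq:tangent}
f_s(r)-qr\ge-f^*(q)\qquad\text{for }q=f'(s)\text{ and all }r\ge0.
\end{equation}

\medskip\noindent\emph{Step 2: A bound in a large cube.}
Fix $s>0$. Let $\eta=\sum_ka_k\delta_{x_k}$ be formed from $N\ge1$ points in a cube
of side $L$, with positive weights of total mass $M$. Let $U$ be the concentric
cube of side $L+2\sqrt L$. As $L\to\infty$, we have $g_s*\mathbf 1_U=B_s+o(1)$
uniformly on the smaller cube, and
$\iint_{U\times U}g_s(x-y)\,dx\,dy=(B_s+o(1))L^d$. Positive definiteness of $g_s$,
applied to $\eta-ML^{-d}\mathbf 1_U\,dx$, gives
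\[
\sum_{j,k}a_ja_kg_s(x_j-x_k)\ge(B_s-o(1))L^{-d}M^2.
\]
The differences $G_{jk}-g_s(x_j-x_k)$ are nonnegative and equal $A_s$ for $j=k$.
Lemma~\ref{lem:weights} thus yields
\begin{equation}\label{eq:cube}
a^\top Ga-\sum_k(1+2\log a_k)\ge L^df_s(N/L^d)-o(1)N,
\end{equation}
where $o(1)$ depends only on $s$ and $L$.

\medskip\noindent\emph{Step 3: Lower bound.}
Let $V$ be continuous with $V(y)\to\infty$ as $|y|\to\infty$. We claim that every
sequence of configurations satisfies
\begin{equation}\label{eq:liminf}
\liminf_{K\to\infty}\Bigl(\Phi(X)+\int V\,d\mu_K\Bigr)
\ge\zeta-\int f^*(\zeta-V)\,dy.
\end{equation}
Partition $\R^d$ into cubes $Q$ of side $\varepsilon$. Put
$L=\varepsilon K^{1/d}$ and $q_Q=\zeta-\inf_QV$. Let $N_Q$ be the number of points
in $K^{1/d}Q$, and let $J_Q\ge0$ be the left-hand side of \eqref{eq:cube} for these
points, with weights taken from $a(X)$. Discarding the positive interactions
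between different cubes, we get
\[
\Phi(X)+\int V\,d\mu_K-\zeta\ge\frac1K\sum_Q(J_Q-q_QN_Q).
\]
Terms with $q_Q\le0$ are nonnegative. For each of the finitely many other cubes,
apply \eqref{eq:cube} and \eqref{eq:tangent} with $s=(f')^{-1}(q_Q)$. The
right-hand side is then at least $-\varepsilon^d\sum_Qf^*(q_Q)-o(1)$. Letting
$K\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:liminf}.

\medskip\noindent\emph{Step 4: Upper bound.}
Let $r_Q$ be the average of $\rho_\kappa$ on $Q$, and keep only the finitely many
cubes with $r_Q>0$. Choose integers $N_Q$ with $\sum_QN_Q=K$ and
$N_Q/K\to\varepsilon^dr_Q$. Set $s_Q=(1+\varepsilon)r_Q$. For large $K$, we can
select $N_Q$ distinct points of $s_Q^{-1/d}\Lambda$ in $K^{1/d}Q$, at distance at
least $\sqrt L$ from its boundary. Give them the weight $\Theta(s_Q)^{-1/2}\le1$.

Pairs within this cube contribute at most $N_Q$ to $a^\top Ga$. All pairs from
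different cubes together contribute at most $K^2e^{-2L}$, which tends to zero.
Therefore
\[
\limsup_{K\to\infty}\min F_\lambda
\le\sum_Q\varepsilon^dr_Q\Bigl(\log\Theta(s_Q)+\sup_QV_0\Bigr).
\]
Since $\rho_\kappa$ is continuous with compact support, the right-hand side tends
to $E_\kappa$ as $\varepsilon\to0$. Together with \eqref{eq:Ekappa},
\eqref{eq:liminf} and Theorem~\ref{thm:dual}, this proves
$\min\Loss_\lambda\to E_\kappa$.

\medskip\noindent\emph{Step 5: Convergence of the class means.}
Let $X$ minimize $F_\lambda$ for each $K$, and fix $\varphi\in C_c(\R^d)$. Apply
\eqref{eq:liminf} to $V=V_0+\theta\varphi$ and subtract \eqref{eq:Ekappa}. Since
$F_\lambda(X)\to E_\kappa$, we obtain
\[
\liminf_{K\to\infty}\theta\int\varphi\,d\mu_K
\ge\int\bigl(f^*(\zeta-V_0)-f^*(\zeta-V_0-\theta\varphi)\bigr)\,dy
=\theta\int\varphi\rho_\kappa\,dy+o(\theta).
\]
Dividing by $|\theta|$ and letting $\theta\to0$ from both sides gives
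$\int\varphi\,d\mu_K\to\int\varphi\rho_\kappa\,dy$. As $\rho_\kappa$ has mass one,
the convergence is weak.\qed

\begin{thebibliography}{CKMRV22}
\small

\bibitem[AAK+26]{AAK26}
J.~Alcala, R.~Andreeva, V.~A. Kobzar, D.~G. Mixon, S.~Na, S.~Sule, and Y.~Xie.
Neural collapse in the orthoplex regime. arXiv:2603.20587, 2026.

\bibitem[ABPR26]{ABPR26}
A.~Agazzi, G.~Bruno, F.~Pasqualotto, and P.~Rigollet.
Quantitative diffusive limits for singular nonlocal transport.
arXiv:2609.11837, 2026.

\bibitem[CdCI18]{CdCI18}
H.~Cohn and M.~de~Courcy-Ireland.
The Gaussian core model in high dimensions. \emph{Duke Math. J.}, 167, 2018.

\bibitem[CK07]{CK07}
H.~Cohn and A.~Kumar.
Universally optimal distribution of points on spheres.
\emph{J. Amer. Math. Soc.}, 20:99--148, 2007.

\bibitem[CKM+22]{CKMRV22}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska.
Universal optimality of the $E_8$ and Leech lattices and interpolation formulas.
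\emph{Ann. of Math.}, 196:983--1082, 2022.

\bibitem[CSL+23]{CSL23}
J.~Cho, K.~Sreenivasan, K.~Lee, K.~Mun, S.~Yi, J.-G. Lee, A.~Lee, J.~Sohn,
D.~Papailiopoulos, and K.~Lee.
Mini-batch optimization of contrastive loss. arXiv:2307.05906, 2023.

\bibitem[FHLS21]{FHLS21}
C.~Fang, H.~He, Q.~Long, and W.~J. Su.
Exploring deep neural networks via layer-peeled model: minority collapse in
imbalanced training. \emph{Proc. Natl. Acad. Sci. USA}, 118, 2021.

\bibitem[FSV+19]{FSV19}
J.~Feydy, T.~S\'ejourn\'e, F.-X. Vialard, S.~Amari, A.~Trouv\'e, and G.~Peyr\'e.
Interpolating between optimal transport and MMD using Sinkhorn divergences.
In \emph{AISTATS}, 2019.

\bibitem[G+23]{Gao23}
P.~Gao et al.
A study of neural collapse phenomenon: Grassmannian frame, symmetry and
generalization. arXiv:2304.08914, 2023.

\bibitem[HSV17]{HSV17}
D.~P. Hardin, E.~B. Saff, and O.~V. Vlasiuk.
Generating point configurations via hypersingular Riesz energy with an external
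field. \emph{SIAM J. Math. Anal.}, 49, 2017.

\bibitem[JMPC20]{JMPC20}
H.~Janati, B.~Muzellec, G.~Peyr\'e, and M.~Cuturi.
Entropic optimal transport between unbalanced Gaussian measures has a closed
form. In \emph{NeurIPS}, 2020.

\bibitem[JZW+24]{JZW24}
J.~Jiang, J.~Zhou, P.~Wang, Q.~Qu, D.~G. Mixon, C.~You, and Z.~Zhu.
Generalized neural collapse for a large number of classes.
In \emph{ICML}, 2024. arXiv:2310.05351.

\bibitem[\L oj84]{Loj84}
S.~\L ojasiewicz.
Sur les trajectoires du gradient d'une fonction analytique.
In \emph{Seminari di Geometria 1982--1983}, Universit\`a di Bologna, 1984.

\bibitem[LS22]{LS22}
J.~Lu and S.~Steinerberger.
Neural collapse under cross-entropy loss.
\emph{Appl. Comput. Harmon. Anal.}, 59:224--241, 2022.

\bibitem[LYWS23]{LYWS23}
W.~Liu, L.~Yu, A.~Weller, and B.~Sch\"olkopf.
Generalizing and decoupling neural collapse via hyperspherical uniformity gap.
In \emph{ICLR}, 2023. arXiv:2303.06484.

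\bibitem[MO68]{MO68}
A.~W. Marshall and I.~Olkin.
Scaling of matrices to achieve specified row and column sums.
\emph{Numer. Math.}, 12:83--90, 1968.

\bibitem[MPP22]{MPP22}
D.~G. Mixon, H.~Parshall, and J.~Pi.
Neural collapse with unconstrained features.
\emph{Sampl. Theory Signal Process. Data Anal.}, 20, 2022.

\bibitem[PHD20]{PHD20}
V.~Papyan, X.~Y. Han, and D.~L. Donoho.
Prevalence of neural collapse during the terminal phase of deep learning
training. \emph{Proc. Natl. Acad. Sci. USA}, 117:24652--24663, 2020.

\bibitem[Sch76]{Sch76}
J.~Schnakenberg.
Network theory of microscopic and macroscopic behavior of master equation
systems. \emph{Rev. Modern Phys.}, 48:571--585, 1976.

\bibitem[Ser20]{Ser20}
S.~Serfaty.
Mean field limit for Coulomb-type flows.
\emph{Duke Math. J.}, 169:2887--2935, 2020.

\bibitem[Sin64]{Sin64}
R.~Sinkhorn.
A relationship between arbitrary positive matrices and doubly stochastic
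matrices. \emph{Ann. Math. Statist.}, 35:876--879, 1964.

\bibitem[ZDZ+21]{ZDZ21}
Z.~Zhu, T.~Ding, J.~Zhou, X.~Li, C.~You, J.~Sulam, and Q.~Qu.
A geometric analysis of neural collapse with unconstrained features.
In \emph{NeurIPS}, 2021. arXiv:2105.02375.

\end{thebibliography}
\end{document}
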